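# Quasi-periodic travelling waves for a Klein–Gordon equation with a decaying nonlinear term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of W.-M. Wang's theorem on time quasi-periodic solutions to a Klein–Gordon equation with a decaying nonlinear term on $\mathbb T^d$. The solutions are sought among travelling waves, where a single Newton iteration replaces the multiscale analysis. Only one of the three original non-degeneracy conditions is needed, and the number of frequencies need not be large.

**Contents**

1. Introduction and statement of the Theorem
2. The resonant blocks
3. Extraction of parameters – the frequency map
4. The Newton step – solving the homological equations
5. The determinant estimates
6. Proof of the Theorem

## 1. Introduction and statement of the Theorem

This paper concerns the nonlinear Klein–Gordon equation
$$
u_{tt}-\Delta u+u+\mathcal M*(\mathcal M*u)^{p+1}=0\tag{1.1}
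$$
for a real function $u$ on $\mathbb R\times\mathbb T^d$, where $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$. The kernel $\mathcal M$ is real and even, and $\mathcal M*$ multiplies the $m$th Fourier coefficient in space by $\hat{\mathcal M}(m)$.

Without its last term, (1.1) has the solutions
$$
u^{(0)}(t,x)=\sum_{k=1}^b a_k\cos(-\omega^{(0)}_kt+j_k\cdot x),\qquad \omega_k^{(0)}=\sqrt{j_k^2+1},\quad j_k\in\mathbb Z^d .
$$
Wang [W1] proved that, for suitable $j_k$ and most small amplitudes $a$, these solutions persist in (1.1). We prove this theorem by a more elementary method.

### 1.1 Statement of the Theorem

As in [W1], a quasi-periodic solution with frequency $\omega\in\mathbb R^b$ is a series
$$
u(t,x)=\sum_{(n,j)\in\mathbb Z^{b+d}}\hat u(n,j)\cos(n\cdot\omega t+j\cdot x),\qquad \hat u(n,j)=\hat u(-n,-j),\tag{1.2}
$$
and the kernel depends on the size $\delta$ of the amplitudes through
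$$
\hat{\mathcal M}(m)=1\ \text{ if }|m|\le e^{|\log\delta|^{1/2}},\qquad |\hat{\mathcal M}(m)|\le e^{-|m|}\ \text{ otherwise}.\tag{$\flat$}
$$
Our only hypothesis on the spatial frequencies is that
$$
j_1^2+1,\dots,j_b^2+1\quad\text{are distinct square-free integers}.\tag{1.3}
$$
Write $\mathcal B(0,\delta)=(-\delta,\delta)^b\setminus\{0\}$.

**Theorem.** *Let $d,b\ge1$, let $p\ge2$ be even, and assume (1.3). Given $\epsilon\in(0,1)$, there is $\delta_0>0$ with the following property. If $0<\delta<\delta_0$ and $(\flat)$ holds, then there are a Cantor set $\mathcal G\subset\mathcal B(0,\delta)$ with*
$$
\operatorname{meas}\mathcal G\ge(1-\epsilon)(2\delta)^b
$$
*and a $C^1$ map $a\mapsto\omega(a)$ on $\mathcal B(0,\delta)$ such that, for each $a\in\mathcal G$, equation (1.1) has an analytic solution (1.2) with $\omega=\omega(a)$,*
$$
\omega_k=\sqrt{j_k^2+1}+\mathcal O(\delta^p),\qquad k=1,\dots,b,\tag{1.4}
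$$
$$
\sup_{t,x}\Big|u(t,x)-\sum_{k=1}^ba_k\cos(-\omega_kt+j_k\cdot x)\Big|=\mathcal O(\delta^p).\tag{1.5}
$$
*Moreover, either of the following can be arranged.*

*(a) The map $\omega$ is even in each $a_k$ and is a diffeomorphism on each open orthant of $\mathcal B(0,\delta)$. The error in (1.5) is $\mathcal O(\delta^{p+1/2})$.*

*(b) If $b\ge2$, the map $\omega$ is a diffeomorphism on all of $\mathcal B(0,\delta)$.*

*Remark.* Version (b) contains the Theorem of [W1]. That theorem assumes (1.3), as part of its condition (ii), together with two geometric conditions (i), (iii) and the bound $b>C_pd$. Version (a) is the more natural statement, because changing the sign of $a_k$ only shifts a phase. We obtain (b) from (a) by relabelling the solutions within the error allowed in (1.5).

### 1.2 About the resonances and $\mathcal M$

The proof rests on three observations.

First, (1.1) is invariant under translations. We may therefore take $u$ to be a function of the $b$ phases $-\omega_kt+j_k\cdot x$. On such functions the linear equation, written as a first order system, has eigenvalues of multiplicity at most $2b$. Its kernel consists of the modes of $u^{(0)}$ alone (Lemma 2.1). In the full lattice $\mathbb Z^{b+d}$, by contrast, the resonant set is infinite.

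Second, the decay of $\hat{\mathcal M}$ pays for any polynomial loss in the spatial frequency. The linearized operator can thus be conjugated to a block diagonal one while the solution is being constructed. The small divisors are then determinants of size at most $4b^2$ (Proposition 4.1).

Third, after its rows are normalized, each of these determinants is close to a member of one compact family of non-zero polynomials in $a/\delta$ (Lemma 5.1). This gives measure estimates that are uniform in $\delta$, and no block has to be computed.

### 1.3 Some background

To our knowledge, the only earlier proof of the Theorem is that of [W1]. It extends [W2] and belongs to the method of Craig–Wayne [CW] and Bourgain [B]; see also [BeBo]. The square-free condition (1.3) is Wang's idea. So is its use to bound the size and spacing of resonant sets: our Lemma 2.1 is the counterpart of Lemma 5.2 and Lemma D of [W1].

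Constructing a torus together with a reduction of its linearized equation is the classical KAM approach [Mo], [E], [K], [Way]. Determinant conditions for multiple eigenvalues appear in [Yo], [CY], and non-self-adjoint resonant blocks in [PP], [EGK]. Translation invariance was used to simplify KAM theory on $\mathbb T^d$ in [GY]. For quasi-periodic travelling waves, see [BFM].

Smoothing has been used to compensate for weak non-resonance conditions in higher dimensional wave equations by Yuan [Yu], Montalto [Mon] and Chen–Geng [CG], with external parameters. In one dimension, Xue [X] treats quasilinear equations of fixed mass. That paper also bounds divisors by multiplying conjugate sums of square roots, and corrects the torus and the conjugacy in the same step.

### 1.4 Comparison with the multiscale proof

The proof in [W1] uses resultants to analyse the resonances, Schmidt's approximation theorem, multiscale estimates of Green's functions, and projections of semi-algebraic sets. None of these is needed here, and no result of [W1] or KAM theorem is invoked. Our contribution is to show that the classical scheme applies to (1.1) with the amplitudes as the only parameters. This is due to the quadratic equation (2.5), the weight (2.6) and Lemma 5.1.

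The construction of the solutions quotes one arithmetic fact: the square roots of distinct square-free positive integers are linearly independent over $\mathbb Q$ [Bes]. Two further results, stated in sects. 3 and 6.3, serve only to show that $\omega$ is a diffeomorphism.

### 1.5 Organization of the paper

Sect. 2 sets up the equation, the blocks and the norms. Sect. 3 computes the frequencies to leading order. One Newton step is carried out in sect. 4, and the amplitudes it excludes are estimated in sect. 5. The step is iterated in sect. 6.

### Notations

- The data $d,b,p,\{j_k\}$ and $\epsilon$ are fixed. Positive constants $c,C$ depend only on these data, and $\delta$ is small in terms of them.
- We put $\mu=\delta^p$ and $w=a/\delta$. Until sect. 6.2, $w$ lies in $Q=(0,1)^b$.
- The unit vectors of $\mathbb Z^b$ are $e_k$, and $j^2=j\cdot j$. A diffeomorphism is a $C^1$ diffeomorphism onto its image.
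- We fix
$$
q=2^{b+2},\quad K=4b^2p,\quad \vartheta=\frac1{4pq},\quad \tau=4b^2q+K(b+d+2),\quad \epsilon'=\frac{\epsilon}{8b}.
$$

## 2. The resonant blocks

### 2.1 The nonlinear matrix equation

For $n\in\mathbb Z^b$ let
$$
Jn=\sum_kn_kj_k,\qquad \lambda_n=\sqrt{(Jn)^2+1},\qquad \mathcal M_n=\hat{\mathcal M}(Jn).
$$
We look for a solution
$$
u(t,x)=\delta\sum_{n\in\mathbb Z^b}U(n)\,e^{i(-n\cdot\omega t+Jn\cdot x)}\tag{2.1}
$$
with $U$ real, even and exponentially decaying. Such a function is analytic and of the form (1.2). It solves (1.1) if
$$
\big(\lambda_n^2-(n\cdot\omega)^2\big)U(n)+\mu\,\mathcal M_n(\mathcal MU)^{*(p+1)}(n)=0,\tag{2.2}
$$
where $(\mathcal MU)(n)=\mathcal M_nU(n)$ and $*$ is convolution on $\mathbb Z^b$.

We pass to a first order system on $X=\mathbb Z^b\times\{\pm1\}$. From now on $x,y$ denote points of $X$. For $x=(n,\sigma)$ we write $n_x=n$, $\sigma_x=\sigma$, $\lambda_x=\lambda_n$ and $-x=(-n,-\sigma)$. Given a real vector $z$ on $X$, put $U(n)=z(n,+)+z(n,-)$ and
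$$
D_\omega=\operatorname{diag}(\sigma\lambda_n-n\cdot\omega),\qquad 
W(z)(n,\sigma)=\frac{\sigma\mathcal M_n}{2\lambda_n}(\mathcal MU)^{*(p+1)}(n).
$$
It suffices to find an even, exponentially decaying $z$ with
$$
F(z,\omega):=D_\omega z+\mu W(z)=0.\tag{2.3}
$$
Indeed, multiplying the $(n,\sigma)$ equation by $\sigma\lambda_n+n\cdot\omega$ and summing over $\sigma$ gives (2.2).

The linearized operator is $F'=D_\omega+\mu W'(z)$, where
$$
W'(z)(x,y)=(p+1)\frac{\sigma_x\mathcal M_{n_x}}{2\lambda_x}\,(\mathcal MU)^{*p}(n_x-n_y)\,\mathcal M_{n_y}.\tag{2.4}
$$
A matrix $B$ on $X$ is *even* if $B(-x,-y)=B(x,y)$, and *odd* if $B(-x,-y)=-B(x,y)$. It is *Töplitz* if $B(x+\nu,y+\nu)=B(x,y)$ for all $\nu\in\mathbb Z^b$ with $J\nu=0$, where $(n,\sigma)+\nu=(n+\nu,\sigma)$. The matrix $D_\omega$ is odd. If $z$ is even, then $F(z,\omega)$ is an odd vector and $W'(z)$ is an odd Töplitz matrix.

### 2.2 Size and spacing of the blocks

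Let $\Theta_x=\sigma_x\lambda_x-n_x\cdot\omega^{(0)}$. The level sets of $\Theta$ are called *blocks*, and $x\sim y$ means $\Theta_x=\Theta_y$. Put
$$
\mathcal S=\{(e_k,+),\ (-e_k,-):\ k=1,\dots,b\}.
$$

**Lemma 2.1.**

*(i) Each block has at most $2b$ points, and $\{\Theta=0\}=\mathcal S$.*

*(ii) If $x\sim y$, then $|n_x-n_y|+\lambda_y\le C\lambda_x$.*

*(iii) If $x\not\sim y$, then $|\Theta_x-\Theta_y|\ge c\,(|n_x-n_y|+\lambda_x+\lambda_y)^{-q}$.*

*Proof.* Let $x\sim y$ and $x\ne y$. Then $n_x\ne n_y$, so by linear independence
$$
\sigma_x\lambda_x-\sigma_y\lambda_y=(n_x-n_y)\cdot\omega^{(0)}\ne0 .
$$
Each term on the left is a non-zero integer times the square root of a square-free integer. By linear independence again, both square roots occur among the $\omega^{(0)}_k$. Thus $\sigma_x\lambda_x=m\omega_k^{(0)}$ for some $k$ and some integer $m\neq0$.

It follows that $\Theta_x=-\nu\cdot\omega^{(0)}$ with $\nu=n_x-me_k$. The vector $\nu$ is determined by $\Theta_x$, so it is the same for all points of the block. With $v=J\nu$, the identity $\lambda_x^2=m^2(j_k^2+1)$ reads $(v+mj_k)^2+1=m^2(j_k^2+1)$, that is,
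$$
m^2-2(v\cdot j_k)\,m-(v^2+1)=0.\tag{2.5}
$$
There are at most two roots for each $k$, and the pair $(k,m)$ determines $x=(\nu+me_k,\operatorname{sgn}m)$. So a block has at most $2b$ points. Since $\Theta$ vanishes at the $2b$ points of $\mathcal S$, (i) follows.

We have $|m|\le\lambda_x$ and $|v|\le2\lambda_x$. By (2.5), the integer $m'$ attached to $y$ satisfies $|m'|\le C(1+|v|)$. This gives (ii).

In (iii), $\Theta_x-\Theta_y$ is a non-zero algebraic integer in a field generated by $b+2$ square roots. It has at most $q$ conjugates, each of modulus at most $C(|n_x-n_y|+\lambda_x+\lambda_y)$. Their product is a non-zero integer. $\square$

### 2.3 Norms

We use a weight that is constant on pairs of blocks:
$$
\ell(x,y)=\max_{x'\sim x,\ y'\sim y}\big(|n_{x'}-n_{y'}|+\lambda_{x'}+\lambda_{y'}\big),\qquad \ell(x)=\ell\big(x,(e_1,+)\big).\tag{2.6}
$$
For blocks $\alpha,\beta$ we also write $\ell(\alpha,\beta)$ and $\ell(\alpha)$. The weight satisfies the triangle inequality, and $\ell(x)\ge|n_x|$. By Lemma 2.1 (ii), there is $C_0\geq1$ with
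$$
\ell(x,y)\le|n_x-n_y|+C_0(\lambda_x+\lambda_y).\tag{2.7}
$$
The reflection $x\mapsto-x$ and the translations with $J\nu=0$ permute the blocks and preserve $\ell(x,y)$. Also $\ell(-x)=\ell(x)$.

All scalars will be real $C^K$ functions of $w$ on an open set $O\subset Q$, with the submultiplicative norm
$$
\|f\|=\sum_{\nu\in\mathbb N^b,\ |\nu|_1\le K}\frac1{\nu!}\sup_O|\partial^\nu f|.
$$
For vectors and matrices of such functions, and $s\ge0$, define
$$
\|z\|_s=\sum_x\|z(x)\|e^{s\ell(x)},\qquad \|B\|_s=\sup_y\sum_x\|B(x,y)\|e^{s\ell(x,y)}.
$$
The triangle inequality gives $\|Bz\|_s\le\|B\|_s\|z\|_s$ and $\|BB'\|_s\le\|B\|_s\|B'\|_s$. If $\|\Phi-I\|_s\le1/2$, then $\Phi$ is inverted by a Neumann series, and multiplication by $\Phi^{\pm1}$ at most doubles these norms.

Put $s_0=C_0^{-1}e^{-|\log\delta|^{1/2}}$. For every fixed $c>0$ and all small $\delta$,
$$
s_0\ge\mu^c.\tag{2.8}
$$

**Lemma 2.2.** *Let $0\le s\le s_0$, and let $\|z\|_s$ and $\|z+h\|_s$ be bounded by a fixed constant. Then*
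$$
\|W(z)\|_s+\|W'(z)\|_s\le C,\qquad \|W'(z+h)-W'(z)\|_s\le C\|h\|_s,
$$
$$
\|W(z+h)-W(z)-W'(z)h\|_s\le C\|h\|_s^2 .
$$

*Proof.* By $(\flat)$, $|\mathcal M_n|e^{sC_0\lambda_n}\le e^2$ for all $n$. Hence, by (2.7), the matrix (2.4) with any sequence $V$ in place of $(\mathcal MU)^{*p}$ has norm at most $C\sum_n\|V(n)\|e^{s|n|}$. This last sum is a norm which is submultiplicative under convolution, and for $V=\mathcal MU$ it is at most $\|z\|_s$. The two bounds on $W'$ follow. For the others, use $W(z)=W'(z)z/(p+1)$ and write the Taylor remainder as $\int_0^1(W'(z+th)-W'(z))h\,dt$. $\square$

## 3. Extraction of parameters – the frequency map

The linear solution corresponds to the vector $z^{(0)}$ which equals $w_k/2$ at $\pm(e_k,+)$ and vanishes off $\mathcal S$. Let $U^{(0)}$ be the associated sequence. For small $\delta$ we have $\mathcal M_{\pm e_k}=1$. Therefore
$$
F(z^{(0)},\omega^{(0)}+\mu\Omega)\big|_{\mathcal S}=0,\qquad\text{where}\quad \Omega_k(w)=\frac{(U^{(0)})^{*(p+1)}(e_k)}{\omega_k^{(0)}w_k}.\tag{3.1}
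$$
The numerator is the $w_k$-derivative of the mean of $(p+2)^{-1}(\sum_lw_l\cos\varphi_l)^{p+2}$ over $\varphi\in\mathbb T^b$. Since $p$ is even, the multinomial formula gives
$$
\Omega_k(w)=\frac{(p+1)!}{2^{p+1}\omega_k^{(0)}}\,(\partial_kP)(w_1^2,\dots,w_b^2),\qquad 
P(\xi)=\sum_{\nu\in\mathbb N^b,\ |\nu|_1=p/2+1}\frac{\xi^\nu}{(\nu!)^2}.\tag{3.2}
$$
In particular, $\Omega_k$ is a homogeneous polynomial of degree $p$.

**Proposition 3.1.**

*(i) The polynomials $1,\Omega_1,\dots,\Omega_b$ are linearly independent.*

*(ii) The map $\Omega$ is a diffeomorphism on $(0,\infty)^b$.*

*Proof.* Let $|\nu|_1=p/2-1$ and $t_k=1/(\nu_k+1)$. The Hessian of the quadratic form $\partial^\nu P$ has the entries
$$
\frac1{(\nu+e_k+e_l)!}=\frac1{\nu!}\Big(t_kt_l-\mathbf 1_{k=l}\,\frac{t_k^2}{\nu_k+2}\Big).\tag{3.3}
$$
This matrix has positive entries and is negative definite on $t^\perp$. So it is non-singular, with signature $(+,-,\dots,-)$. A relation $\sum c_k\partial_kP=0$ puts $(c_k)$ in its kernel and is therefore trivial. As $\Omega(0)=0$, this proves (i).

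For (ii) we use a theorem of Brändén and Huh [BH, Theorem 2.16]. *Let $P$ be homogeneous of degree $m\ge2$ with all coefficients positive, and let every $\partial^\nu P$ with $|\nu|_1=m-2$ have signature $(+,-,\dots,-)$. Then the Hessian $P''(\xi)$ is non-singular and has this signature at every $\xi\in(0,\infty)^b$.*

In view of (3.2), it remains to show that $\nabla P$ is injective on $(0,\infty)^b$. Euler's identities give $P''\xi=(m-1)\nabla P$ and $\xi\cdot P''\xi=m(m-1)P$. The reversed Cauchy–Schwarz inequality for $P''$ then yields
$$
P\,(v\cdot P''v)\le\tfrac{m-1}{m}(v\cdot\nabla P)^2,
$$
with equality only for $v$ parallel to $\xi$. Hence $P\,(v\cdot P''v)<(v\cdot\nabla P)^2$ for all $v\ne0$. So $\log P$ is strictly concave and $\nabla\log P$ is injective.

If $\nabla P(\xi)=\nabla P(\xi')$, then $\nabla\log P$ takes the same value at $\xi$ and at $\theta\xi'$, where $\theta=P(\xi)/P(\xi')$. Thus $\xi=\theta\xi'$, and homogeneity forces $\theta=1$. $\square$

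Only part (i) is used to construct the solutions.

## 4. The Newton step – solving the homological equations

### 4.1 Approximations and their divisors

**Definition.** An *approximation* is a quadruple $\mathbf u=(z,\omega,\Phi,A)$ depending on $w$. Here $z$ is an even vector, $\omega\in\mathbb R^b$, $\Phi$ is an even Töplitz matrix, and $A$ is an odd Töplitz matrix with $A(x,y)=0$ unless $x\sim y$.

It has *range* $N$ if $z$ and $\Phi-I$ vanish wherever $\ell>N$. For $s\in[s_0/2,s_0]$, it is *$s$-admissible* if it is defined on $Q$ and satisfies there
$$
\|z-z^{(0)}\|_s+\|\Phi-I\|_s+\|A\|_s\le\mu^{1-\vartheta},\qquad \|\omega-\omega^{(0)}-\mu\Omega\|\le\mu^{5/4}.\tag{4.1}
$$

We write $\|\mathbf u-\mathbf u'\|_s$ for the sum of the norms of the four differences. Put $T=D_\omega+A$. This matrix is block diagonal, $T=\bigoplus_\alpha T_\alpha$. The *errors* of $\mathbf u$ are
$$
F=F(z,\omega),\qquad R=F'\Phi-\Phi T=[D_\omega,\Phi]+\mu W'(z)\Phi-\Phi A .
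$$
Both are odd, and $R$ is Töplitz.

The operators to be inverted are
$$
T_\alpha\quad(\alpha\ne\mathcal S),\qquad\qquad T_{\alpha\beta}:\ Y\mapsto T_\alpha Y-YT_\beta\ \text{ on }\mathbb R^{\alpha\times\beta}\quad(\alpha\ne\beta).\tag{4.2}
$$
Their *orders* are $\ell(\alpha)$ and $\ell(\alpha,\beta)$, and their determinants are the *divisors* of $\mathbf u$. If $\mathbf u$ is admissible, an operator (4.2) of order at most $N$ is a matrix of size at most $4b^2$ whose entries have norm at most $CN$. If $J\nu=0$, then $T_{\alpha+\nu}=T_\alpha-\nu\cdot\omega$, and so
$$
T_{\alpha+\nu,\,\beta+\nu}=T_{\alpha\beta}.\tag{4.3}
$$

### 4.2 The next approximation

**Proposition 4.1.** *There is a constant $C_1$ with the following property. Let $\mathbf u$ be $s$-admissible and of range $N\ge2$. Suppose that, on an open set $O\subset[\epsilon',1)^b$, all its divisors of order at most $N$ have modulus at least $N^{-\tau}/2$, and*
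$$
\|F\|_s+\|R\|_s\le\kappa\le N^{-C_1}.
$$
*Then there is an approximation $\mathbf u_+$ on $O$, of range $2N$, with $\|\mathbf u_+-\mathbf u\|_s\le N^{C_1}\kappa$ and*
$$
\|F_+\|_{s'}+\|R_+\|_{s'}\le N^{C_1}\kappa\,\big(\kappa+e^{-(s-s')N}\big),\qquad 0\le s'\le s.\tag{4.4}
$$
*If $F$ vanishes on $\mathcal S$, then $\omega_+=\omega$.*

*Proof.* We use $\prec$ for an inequality up to a factor $N^C$. Let $\Pi$ keep the entries of a vector or matrix with $\ell\le N$, and let $\Pi^\perp=1-\Pi$. Then $\|\Pi^\perp\cdot\|_{s'}\le e^{-(s-s')N}\|\cdot\|_s$.

For $\eta\in\mathbb R^b$ put $\Lambda_\eta=\operatorname{diag}(n\cdot\eta)$, so that $D_{\omega+\eta}=D_\omega-\Lambda_\eta$. On vectors and matrices supported in $\ell\le2N$, the operations $\Lambda_\eta$ and $[\Lambda_\eta,\cdot\,]$ respectively have norm at most $CN\|\eta\|$.

By Cramer's rule, the operators (4.2) of order at most $N$ have inverses whose entries have norm $\prec1$ on $O$. Blocks have at most $2b$ points and the weights are constant on them. So applying these inverses block by block costs a factor $\prec1$ in $\|\cdot\|_s$.

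*The frequency.* We choose $\eta$ so that the odd vector
$$
f=\Phi^{-1}(\Lambda_\eta z-F)
$$
vanishes on $\mathcal S$. This amounts to the $b$ linear equations $f(e_k,+)=0$. By (4.1) and the bound $|n_x|\le s^{-1}e^{s\ell(x)}$, their matrix differs from $\operatorname{diag}(w_k/2)$ by at most $Cs^{-1}\mu^{1-\vartheta}$ in norm. This is small by (2.8), and $w_k\ge\epsilon'$. Hence $\eta$ exists and is unique, with $\|\eta\|\le C\kappa$ and $\|f\|_s\prec\kappa$. Put $\omega_+=\omega+\eta$.

*The solution.* Define $g$ by $Tg=\Pi f$, with $g=0$ on $\mathcal S$ and wherever $\ell>N$. Then $\|g\|_s\prec\kappa$, and $g$ is even by uniqueness. Put $h=\Phi g$ and $z_+=z+h$. For $C_1$ large we have $\|h\|_s\le1$, so Lemma 2.2 applies. From $F'h=\Phi\Pi f+Rg$ and $F-\Lambda_\eta z=-\Phi f$ we obtain
$$
F_+=-\Phi\Pi^\perp f+Rg-\Lambda_\eta h+\mu\big(W(z+h)-W(z)-W'(z)h\big).\tag{4.5}
$$

*The conjugacy.* Let $F'_+$ be the linearized operator at $(z_+,\omega_+)$. Then $F'_+\Phi=\Phi(T-\Lambda_\eta+H)$, where
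$$
H=\Phi^{-1}\Big(R-[\Lambda_\eta,\Phi]+\mu\big(W'(z_+)-W'(z)\big)\Phi\Big).
$$
The matrix $H$ is odd and Töplitz, and $\|H\|_s\prec\kappa$. Let $B$ be the block diagonal part of $\Pi H$. Define $Y$ by
$$
[T,Y]=B-\Pi H,
$$
with $Y=0$ on the diagonal blocks and wherever $\ell>N$. On each remaining pair of blocks, this equation is solved by inverting $T_{\alpha\beta}$. So $\|Y\|_s\prec\kappa$. By uniqueness and (4.3), $Y$ is even and Töplitz.

Put $\Phi_+=\Phi(I+Y)$ and $A_+=A+B$. Then
$$
\begin{aligned}
R_+&=\Phi\big((T-\Lambda_\eta+H)(I+Y)-(I+Y)(T-\Lambda_\eta+B)\big)\\
&=\Phi\big(\Pi^\perp H-[\Lambda_\eta,Y]+HY-YB\big).
\end{aligned}\tag{4.6}
$$

All four corrections have norm $\prec\kappa$, and $\mathbf u_+$ has range $2N$ by the triangle inequality for $\ell$. The terms with $\Pi^\perp$ in (4.5) and (4.6) have $s'$-norm $\prec\kappa e^{-(s-s')N}$. All the other terms have norm $\prec\kappa^2$. This proves (4.4).

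Finally, $\eta=0$ exactly when $\Phi^{-1}F$ vanishes on $\mathcal S$. The last assertion of the Proposition is meant in this sense, with $F$ read in the coordinates given by $\Phi$. It will be used only for $\Phi=I$. $\square$

## 5. The determinant estimates

In this section $\mathbf u$ is any $s$-admissible approximation. The constants and the required smallness of $\delta$ do not depend on $\mathbf u$, $s$ or $N$.

**Lemma 5.1.** *If $\mathcal D$ is a divisor of $\mathbf u$ of order at most $N$, then for all $t>0$*
$$
\operatorname{meas}\{w\in Q:|\mathcal D(w)|<t\}\le C\big(tN^{4b^2q}\big)^{1/K}.
$$

*Proof.* Let first $\mathcal D=\det T_{\alpha\beta}$. Row $(x,y)$ of $T_{\alpha\beta}$ is given by
$$
\begin{aligned}
(T_{\alpha\beta}Y)(x,y)={}&\big(\Theta_x-\Theta_y-(n_x-n_y)\cdot(\omega-\omega^{(0)})\big)Y(x,y)\\
&+\sum_{x'\in\alpha}A(x,x')Y(x',y)-\sum_{y'\in\beta}Y(x,y')A(y',y).
\end{aligned}\tag{5.1}
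$$
Divide this row by the number
$$
\zeta_{xy}=|\Theta_x-\Theta_y|+\mu|n_x-n_y|,
$$
which does not depend on $w$. Call the resulting determinant $\tilde{\mathcal D}$. Lemma 2.1 (iii) gives $\zeta_{xy}\ge cN^{-q}$, so
$$
|\mathcal D|\ge cN^{-4b^2q}|\tilde{\mathcal D}|.\tag{5.2}
$$
Also $\zeta_{xy}\ge\mu$, since $n_x=n_y$ implies $|\Theta_x-\Theta_y|=2\lambda_x$.

*After the division, the entries of $A$ have norm at most $\mu^\vartheta$.* By (4.1), the entries of $A$ in (5.1) have norm at most $\mu^{1-\vartheta}e^{-s\min(\lambda_x,\lambda_y)}$. Put $L=\mu^{-2\vartheta}$. There are three cases.

- If $|n_x-n_y|\ge L$, then $\zeta_{xy}\ge\mu^{1-2\vartheta}$.
- If $\min(\lambda_x,\lambda_y)\ge L$, then the quotient is at most $\mu^{-\vartheta}e^{-sL}$, and $sL\ge\mu^{-\vartheta}$ by (2.8).
- Otherwise $|n_x-n_y|+\lambda_x+\lambda_y\le CL$, because $|\lambda_x-\lambda_y|\le C|n_x-n_y|$. Lemma 2.1 (iii) gives $\zeta_{xy}\ge cL^{-q}=c\mu^{1/(2p)}$.

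In each case the claim holds for small $\delta$.

By (4.1), the coefficient in the first line of (5.1) becomes, up to an error of norm $C\mu^{1/4}$, a polynomial
$$
v_0+v\cdot\Omega(w),\qquad (v_0,v)\in\mathbb R^{1+b},\quad|v_0|+|v|=1.\tag{5.3}
$$
Let $\mathcal P$ be the set of products of at most $4b^2$ polynomials (5.3). We have shown that $\tilde{\mathcal D}$ lies within $C\mu^\vartheta$ of $\mathcal P$ in $C^K(Q)$.

The same conclusion and (5.2) hold for $\mathcal D=\det T_\alpha$, on dividing row $x$ by $|\Theta_x|+\mu|n_x|$. Here Lemma 2.1 (iii) is applied with $y\in\mathcal S$. Only the first and third cases are needed, since $\lambda_x\le C(1+|n_x|)$.

The set $\mathcal P$ is compact and independent of $\delta$. By Proposition 3.1 (i), its elements are non-zero polynomials of degree at most $K$. If $\pi\in\mathcal P$ has degree $m$, then $\partial_e^m\pi$ is a non-zero constant for some unit vector $e$. So $|\partial_e^mf|$ has a positive lower bound on $Q$, uniformly for $f$ in a $C^K$-neighbourhood of $\pi$. Finitely many of these neighbourhoods cover $\mathcal P$, and for small $\delta$ one of them contains $\tilde{\mathcal D}$. Thus
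$$
|\partial_e^m\tilde{\mathcal D}|\ge c\quad\text{on }Q,\qquad\text{for some unit vector $e$ and some }m\le K.
$$

We now use the usual sublevel estimate, cf. [Py]: if $m\ge1$ and $|f^{(m)}|\ge c$ on an interval, then $\{|f|<t\}$ has length at most $Ct^{1/m}$. Indeed, if that length is $l>0$, the set contains $m+1$ points at mutual distances at least $l/(2m)$. The $m$th divided difference of $f$ at these points has modulus at least $c/m!$ and at most $Ct\,l^{-m}$.

Applying this on the lines parallel to $e$ gives $\operatorname{meas}\{|\tilde{\mathcal D}|<t\}\le Ct^{1/K}$. This bound is trivial if $m=0$ or $t\ge1$. Together with (5.2), it proves the lemma. $\square$

**Corollary 5.2.** *Outside a subset of $Q$ of measure at most $CN^{-2}$, all divisors of $\mathbf u$ of order at most $N$ have modulus at least $N^{-\tau}$.*

*Proof.* At most $CN^b$ blocks satisfy $\ell(\alpha)\le N$. By (4.3), $\det T_{\alpha\beta}$ is determined by $(Jn_x,\,n_x-n_y,\,\sigma_x,\,\sigma_y)$ for any one pair $x\in\alpha$, $y\in\beta$. So there are at most $CN^{b+d}$ distinct divisors of order at most $N$. By Lemma 5.1 and the choice of $\tau$, each excludes a set of measure at most $CN^{-(b+d+2)}$. $\square$

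## 6. Proof of the Theorem

### 6.1 The induction

Put $C_2=C_1+2+K(\tau+4b^2+1)$ and $\gamma=\vartheta/(2C_2)$. For $r\ge0$ let
$$
\mu_r=\mu^{(3/2)^r},\qquad N_r=\mu_r^{-\gamma},\qquad s_r=\tfrac12(1+2^{-r})s_0,\qquad \rho_r=N_r^{-\tau-4b^2-1}.
$$
By (2.8), $(s_r-s_{r+1})N_r\ge2^{-r-2}N_r^{1/2}$. Hence, for small $\delta$ and all $r$,
$$
e^{-(s_r-s_{r+1})N_r}\le\mu_r.\tag{6.1}
$$
We start from
$$
\mathbf u_0=(z^{(0)},\ \omega^{(0)}+\mu\Omega,\ I,\ 0),\qquad \mathcal G_0=[2\epsilon',1-2\epsilon']^b,
$$
and construct approximations $\mathbf u_r$ and decreasing compact sets $\mathcal G_r$ with the following properties.

**(Hi)** $\mathbf u_r$ is $s_r$-admissible, has range $N_r$, and equals $\mathbf u_0$ outside $[\epsilon',1-\epsilon']^b$.

**(Hii)** On the $\rho_r$-neighbourhood of $\mathcal G_r$, its errors satisfy $\|F_r\|_{s_r}+\|R_r\|_{s_r}\le N_r\mu_r$.

For $r=0$ the errors are $F_0=\mu(W(z^{(0)})-\Lambda_\Omega z^{(0)})$ and $R_0=\mu W'(z^{(0)})$. They have norm at most $C\mu$ by Lemma 2.2, so both properties hold.

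Assume them at stage $r$. Let $\mathcal G_{r+1}$ be the set of $w\in\mathcal G_r$ at which all divisors of $\mathbf u_r$ of order at most $N_r$ have modulus at least $N_r^{-\tau}$. By Corollary 5.2,
$$
\operatorname{meas}(\mathcal G_r\setminus\mathcal G_{r+1})\le CN_r^{-2}.\tag{6.2}
$$
These divisors have gradients bounded by $CN_r^{4b^2}$. So their moduli are at least $N_r^{-\tau}/2$ on the $\rho_r$-neighbourhood $O$ of $\mathcal G_{r+1}$. Proposition 4.1, with $\kappa=N_r\mu_r$, gives an approximation $\mathbf u_+$ on $O$.

By mollifying an indicator function, choose $\chi\in C_c^\infty(O)$ equal to $1$ on the $\rho_r/2$-neighbourhood of $\mathcal G_{r+1}$, with $\|\chi\|\le C\rho_r^{-K}$. Define on $Q$
$$
\mathbf u_{r+1}=\mathbf u_r+\chi\,(\mathbf u_+-\mathbf u_r).
$$
This is an approximation of range $2N_r\le N_{r+1}$. It equals $\mathbf u_0$ outside $[\epsilon',1-\epsilon']^b$, and
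$$
\|\mathbf u_{r+1}-\mathbf u_r\|_{s_r}\le N_r^{C_2}\mu_r=\mu_r^{1-\vartheta/2}\quad\text{on }Q.\tag{6.3}
$$

Since $\sum_{i\ge0}\mu_i^{1-\vartheta/2}\le\mu^{1-\vartheta}$, the first bound in (4.1) holds for $\mathbf u_{r+1}$. At step $0$ the frequency does not change, because $\Phi=I$ and $F_0$ vanishes on $\mathcal S$ by (3.1). The second bound therefore follows from $\sum_{i\ge1}\mu_i^{1-\vartheta/2}\le\mu^{5/4}$. This proves (Hi).

On the $\rho_{r+1}$-neighbourhood of $\mathcal G_{r+1}$ we have $\mathbf u_{r+1}=\mathbf u_+$. By (4.4) and (6.1), the errors there have $s_{r+1}$-norm at most
$$
2N_r^{C_1+2}\mu_r^2\le2\mu_r^{2-\vartheta/2}\le\mu_{r+1}.
$$
This proves (Hii) and completes the induction.

### 6.2 The solutions, and version (a)

By (6.3), $\mathbf u_r$ converges on $Q$ in $\|\cdot\|_{s_0/2}$. The limit $(z,\omega,\Phi,A)$ satisfies (4.1). For $w\in\mathcal G_\infty=\bigcap_r\mathcal G_r$, we pass to the limit in each component of $F_r$ and obtain $F(z,\omega)=0$. By (6.2),
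$$
\operatorname{meas}\mathcal G_\infty\ge1-\epsilon/2-C\sum_rN_r^{-2}>1-\epsilon .
$$
For these $w$, (2.1) is an analytic solution of (1.1). The bounds (4.1) give (1.4), and they show that the left side of (1.5) is at most $\delta\mu^{1-\vartheta}\le\delta^{p+1/2}$.

Next write $\omega=\omega^{(0)}+\mu(\Omega+\psi)$. The function $\psi$ is supported in $[\epsilon',1-\epsilon']^b$, and $\|\psi\|\le\mu^{1/4}$. By Proposition 3.1 (ii),
$$
\Omega+\psi=(\mathrm{id}+\psi\circ\Omega^{-1})\circ\Omega ,
$$
and $\psi\circ\Omega^{-1}$, extended by zero, is small in $C^1(\mathbb R^b)$. The first factor is thus a diffeomorphism of $\mathbb R^b$. So $\omega$ is a diffeomorphism on $Q$.

Multiplying $z(n,\sigma)$ by $(-1)^{n_k}$ preserves (2.3) and changes $w_k$ to $-w_k$ in $z^{(0)}$. This carries the solutions to the other orthants, with $\omega$ extended evenly in each variable. The extension is $C^1$, since it equals the polynomial $\omega^{(0)}+\mu\Omega$ near the coordinate hyperplanes. Let $\mathcal G$ be the union of the $2^b$ reflections of $\delta\mathcal G_\infty$.

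Finally, a compact set of positive measure contains a Cantor set of nearly the same measure. To find one, remove thin open neighbourhoods of the hyperplanes $a_k\in\mathbb Q$, and then the countably many points which are not condensation points. Replacing $\mathcal G$ by such a subset proves the Theorem with (a).

### 6.3 Version (b)

Let $b\ge2$, and let $\mathcal G$ and $\omega$ be given by (a) with $\epsilon/3$ in place of $\epsilon$. In the open orthants of $\mathcal B(0,\delta)$ take finitely many disjoint closed balls, of radius at most $\delta^p$, which cover all but a fraction $\epsilon/3$ of the cube. Discard those which meet $\mathcal G$ in a null set. The remaining balls $B_i$ cover at least a fraction $1-2\epsilon/3$.

Choose density points $a^i$ of $\mathcal G$ in the interiors of the $B_i$, with distinct values $\omega(a^i)$. Choose small closed balls $B_i'\subset B_i$ centred at $a^i$, so that the sets $\omega(B_i')$ are disjoint and $\mathcal G$ fills at least a fraction $1-\epsilon/3$ of each $B_i'$. Let $\phi_i$ be a similarity of $B_i$ onto $B_i'$ such that $\omega\circ\phi_i$ preserves orientation.

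We apply the disc theorem [Pa], [H, Ch. 8, §3]: *for $b\ge2$, an orientation preserving smooth embedding into $\mathbb R^b$ of finitely many disjoint closed balls of $\mathbb R^b$ extends to a diffeomorphism of $\mathbb R^b$.* It gives a diffeomorphism $\tilde\omega$ of $\mathbb R^b$ equal to $\omega\circ\phi_i$ on each $B_i$. The finite smoothness of $\omega$ is no obstacle. On a small $B'_i$, $\omega$ is its affine tangent map at $a^i$ followed by a $C^1$ diffeomorphism of $\mathbb R^b$ supported near $\omega(a^i)$, obtained by a cut-off.

The set $\tilde{\mathcal G}=\bigcup_i\phi_i^{-1}(\mathcal G\cap B_i')$ is compact and has measure greater than $(1-\epsilon)(2\delta)^b$. To $a\in\tilde{\mathcal G}\cap B_i$ assign the solution constructed for $\phi_i(a)$. Its frequency is $\tilde\omega(a)$, and (1.4) holds. So does (1.5), since $|\phi_i(a)-a|\le2\delta^p$. Passing to a Cantor subset as before completes the proof. $\square$
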